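# On the universal cusp of extreme solutions to Whitham-type equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the shape of the crests of all highest steady solutions to Whitham-type equations with dispersion of order $-s$, for every $0<s\le1$. Earlier results of this kind cover $s\ge0.35$, and require the solution to be even and monotone near the crest. We assume neither, and prove that crests are always isolated. For smooth kernels and nonlinearities the asymptotics may be differentiated any number of times. We also find the next term of the expansion. For the Whitham equation this gives the remainder $o(|x|)$ conjectured by Ehrnström and Wahlén, for every highest wave and with the optimal exponent. The proof combines a monotonicity formula with a maximum principle for the energy flux.

## 1. Introduction

The *Whitham equation*
$$\partial_t\phi+\partial_x(K_W*\phi+\phi^2)=0,\qquad \hat K_W(\xi)=\sqrt{\tanh(\xi)/\xi},\tag{1.1}$$
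couples a quadratic nonlinearity to the dispersion relation of gravity water waves [20]. Its two-way counterpart, the *bidirectional Whitham equation*, is the system
$$\partial_t\phi+\partial_x(K_B*v+\phi v)=0,\qquad \partial_tv+\partial_x(\phi+v^2/2)=0,\qquad \hat K_B=\hat K_W^2.\tag{1.2}$$
The dispersion has order $-s$, with $s=1/2$ in (1.1) and $s=1$ in (1.2). Other orders occur in the fractional Korteweg–de Vries (KdV) equations, where $\hat K_W$ is replaced by $|\xi|^{-s}$ or $(1+\xi^2)^{-s/2}$.

These equations have *highest* steady waves, which are singular at their crests. Such waves were found for (1.1) in [7, 8, 18], for (1.2) in [5], and for the fractional KdV equations in [12, 15]. They correspond to the extreme Stokes wave, whose $120^\circ$ corner was established in [2, 16]. Ehrnström and Wahlén [8] conjectured that a highest wave $\varphi$ of (1.1) with speed $c$ is convex between its crests, and that
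$$\varphi(x)=\frac c2-\sqrt{\frac\pi8}\,|x|^{1/2}+o(|x|)\tag{1.3}$$
at a crest placed at the origin.

Two kinds of results are available. The first are computer-assisted constructions of particular $2\pi$-periodic waves. Enciso, Gómez-Serrano and Vergara [9] built a convex wave satisfying (1.3). Dahne [3] treated the symbols $|\xi|^{-s}$ with $0<s<1$, and Dahne and Gómez-Serrano [4] the case $s=1$. These constructions give no information about other highest waves.

The second kind applies to all solutions that are even, and monotone near the crest. Ehrnström, Mæhlen and Varholm [6] found the leading term of such a solution and of its first derivative for $s=1/2$ and $s=1$. They also observed that their method fails for $s$ below about $1/3$. Lien [13] extended the result to $s\in[0.35,1)$ by interval arithmetic, and to derivatives of all orders. His induction on the derivatives works for every $s\in(0,1)$ once the leading term is known, but that term remained open for $s<0.35$.

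The purpose of this paper is to cover the whole range $0<s\le1$ with no hypothesis on the shape of the wave. We do not even assume that the crest is isolated. In this respect the result is analogous to the work of Varvaruca and Weiss [19] on the Stokes conjecture. We then determine the next term, as Amick and Fraenkel [1] and McLeod [14] did for Stokes waves. In particular, (1.3) holds for every highest wave. Convexity is obtained near the crests only, and we do not address global convexity or uniqueness. No step is computer-assisted.

## 2. Background and overview

A steady wave of any of these models solves an equation $K*\varphi=f(\varphi)+\text{const}$. It is a highest wave if it stays below a nondegenerate maximum point $\gamma$ of $f$, and reaches that value. As in [6], a suitable multiple $u$ of $\gamma-\varphi$ is then a nonnegative solution of
$$N(u)=K*u+\text{const},\qquad N(t):=(1+n(t))t^2,\qquad n(0)=0,\tag{2.1}$$
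and the crests are the zeros of $u$. With $\delta_h^2f(x):=f(x+h)+f(x-h)-2f(x)$, we obtain
$$\delta_h^2[N(u)](x)=\int_{\mathbb R}\delta_h^2K(y)\,u(x+y)\,dy.\tag{2.2}$$
This form makes sense also for the nonintegrable kernels of homogeneous symbols. For even $u$ and $x=0$ it is the equation studied in [6]. We first describe the arguments informally.

### Homogeneous singularity (Whitham)

Let $K$ behave like $|x|^{s-1}$, and view $u(x)/|x|^s$ as a function of $t=\log(1/|x|)$. The binomial expansion of $|x-y|^{s-1}$ splits the convolution into modes $a_k(t)$, each of which solves a second-order differential equation. The coefficient of $a_k'$ in that equation is the same for all $k$. This produces a Lyapunov function, which forces convergence to an equilibrium. It plays the part of the Weiss-type monotonicity formula in [19], and is related to Popov-type arguments for convolution equations, for which see [11].

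The Lyapunov function relies on a certain energy flux $T$ being constant. This is clear where $u>0$. If the zeros of $u$ accumulate, however, $T$ could be a Cantor-type function. We therefore keep the defect in the monotonicity formula. It has a favourable sign at any point where $T$ is touched from above by an affine function. A zero of this kind is then an isolated cusp, near which $T$ is constant. It follows that $T$ is convex, and finally that it is constant.

### Logarithmic singularity (Bidirectional Whitham)

For $s=1$ a single mode dominates. If $A=\frac12\int_{|x|<|y|<1}u(y)y^{-2}\,dy$, the equation says roughly that $u(x)/|x|=\sqrt A$. Hence $dA/dt\approx\sqrt A$, which can be integrated directly.

## 3. Setup

Fix $0<s\le1$, and let $B$ denote the beta function. We set
$$S(x):=|x|^{s-1},\qquad U(x):=\beta|x|^s,\qquad \beta:=\tfrac12B(s,s)=B(1+s,s)\qquad\text{if }s<1,$$
$$S(x):=\log(1/|x|),\qquad U(x):=\tfrac12|x|\log(1/|x|)\qquad\text{if }s=1.$$

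**Assumption 1.** The function $n$ belongs to $C^1([0,\infty))$, and $n(0)=0$.

**Assumption 2.** The kernel $K$ is even, and convex on $\mathbb R^+:=(0,\infty)$. The function $R:=K-S$ has a weak second derivative in $L^1(\mathbb R)$.

**Assumption 3.** The function $u\in C(\mathbb R)$ is bounded and nonnegative, and $u(0)=0$. For some $\nu>0$ it satisfies (2.2) whenever $|x|+|h|<\nu$.

These conditions are implied by those of [6], once the solution there is extended evenly. The next one is used only for derivatives of order two and higher.

**Assumption 4.** The function $n$ is smooth, $R$ is smooth on $\mathbb R^+$, and $\int_0^\infty x^j|R^{(j+2)}(x)|\,dx<\infty$ for all $j\ge0$.

**Main Theorem.** *Let $0<s\le1$, and let Assumptions 1–3 hold. Suppose that $u$ does not vanish identically in any neighbourhood of the origin. Then the origin is an isolated zero, $u$ is continuously differentiable in a punctured neighbourhood of it, and*
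$$\lim_{x\to0}\frac{u^{(j)}(x)}{U^{(j)}(x)}=1\tag{3.1}$$
*for $j=0,1$. If Assumption 4 also holds, then (3.1) is true for every $j\ge0$.*

Suppose that (2.2) holds for all $x$ and $h$, and that $u\not\equiv0$. By translation, every boundary point of the zero set is then an isolated zero. The interior of the zero set is therefore closed, and hence empty. So in this case *all* zeros are isolated, and all have the form (3.1).

**Theorem 3.1** (The next term). *Under the hypotheses of the Main Theorem, the following hold as $x\to0$.*

*(a) If $s=1$, there is a constant $b_*$ such that*
$$u(x)=|x|\Big(\tfrac12\log\tfrac1{|x|}+\tfrac14\log\log\tfrac1{|x|}+b_*+o(1)\Big).\tag{3.2}$$

*(b) If $s<1$, let $p_*$ be the unique root in $(1,2-s)$ of*
$$B(1+p,s)\Big(1+\frac{\sin\pi p-\sin\pi s}{\sin\pi(p+s)}\Big)=2\beta.$$
*Then $u(x)=\beta|x|^s+O(|x|^q)$ for every $q<\min(p_*,2s)$. If $n=0$ or $p_*<2s$, there are $a_*\in\mathbb R$ and $\varepsilon>0$ such that*
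$$u(x)=\beta|x|^s+a_*|x|^{p_*}+O(|x|^{p_*+\varepsilon}).\tag{3.3}$$

The constants $a_*$ and $b_*$ are the same on both sides of the crest. The exponent $p_*$ appears in the approximate solutions of [3, 9], and it is optimal by Proposition 5.10.

The two theorems combine Propositions 4.1 and 4.2 for $s=1$, and Propositions 5.7–5.9 for $s<1$. Their consequences for (1.1) and (1.2) are detailed in Sections 4.2 and 5.3.

**Corollary 3.2** (Whitham equations, abridged). *The crests of a nonconstant bounded highest wave are isolated. At each of them, placed at the origin,*
$$\varphi(0)-\varphi(x)=\sqrt{\pi/8}\,|x|^{1/2}+O(|x|^{p_*}),\qquad p_*=1.111\ldots,$$
*for the Whitham equation, and*
$$\varphi(0)-\varphi(x)=\frac{|x|}{3\pi}\Big(\log\tfrac1{|x|}+\tfrac12\log\log\tfrac1{|x|}+O(1)\Big)$$
*for the bidirectional Whitham equation.*

### 3.1. Preliminaries

Assumptions 1–3 are in force from now on. We shrink $\nu$ so that $\nu\le1/2$, and so that $\frac12\le1+n(t)\le2$ and $N'(t)>0$ for $0<t\le\sup_{(-\nu,\nu)}u$.

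Since $R$ is even, we have $\|R'\|_\infty\le\|R''\|_1$. Also $\|\delta_h^2R\|_1\le h^2\|R''\|_1$. With $\Phi:=\delta_1^2S$,
$$\delta_x^2S(\tau x)=x^{s-1}\Phi(\tau)\qquad(x>0).$$
Direct computation shows that $\Phi$ increases from $-\infty$ to $\infty$ on $(0,1)$, is positive on $(1,\infty)$, and is comparable to $\tau^{s-3}$ at infinity. Moreover $\int_0^\infty\Phi=0$. As $\Phi$ changes sign only once on $\mathbb R^+$, it follows that $\int_0^\infty\Phi(\tau)\tau^p\,d\tau>0$ for $0<p<2-s$.

We shall use the standard local smoothing property of potentials; see [17, Ch. V]. Fix an irrational $\sigma\in(0,s)$, let $\theta\in\{0,\sigma,2\sigma,\dots\}$, and let $I'\Subset I$ be intervals. For bounded $\phi$ supported in a fixed compact set,
$$\|S*\phi\|_{C^{\theta+\sigma}(I')}\lesssim\|\phi\|_\infty+\|\phi\|_{C^\theta(I)}.\tag{3.4}$$

**Lemma 3.3.** *Let $u_0:=u\mathbf 1_{[-1,1]}$ and $V:=S*u_0$. Then*
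$$N(u)=V+F\quad\text{on }(-\nu,\nu),\qquad F\in C^{1,1}.\tag{3.5}$$
*Both $u$ and $V$ are continuously differentiable on $\Omega:=\{x\in(-\nu,\nu):u(x)>0\}$.*

*Proof.* The function $F:=N(u)-V$ is continuous, and by (2.2),
$$\delta_h^2F(x)=\int_{\mathbb R}\delta_h^2R(y-x)u(y)\,dy+\int_{|y|>1}\delta_h^2S(y-x)u(y)\,dy=O(h^2).$$
Hence $F\in C^{1,1}$. On $\Omega$ we have $u=N^{-1}(V+F)$, where $N^{-1}$ is $C^1$. Finitely many applications of (3.4) now give the second claim. ∎

The upper bound adapts a weighted supremum argument from [8].

**Lemma 3.4.** *If $0<q\le s$ and $q<1$, then $u(x)\lesssim|x|^q$ on $\mathbb R$.*

*Proof.* Let $M_\varepsilon:=\sup_yu(y)/\max(|y|,\varepsilon)^q$, which is finite for $0<\varepsilon<1$. For $0<h<\nu$, equation (2.2) at $x=0$ gives
$$\tfrac12u(\pm h)^2\le M_\varepsilon h^s\max(h,\varepsilon)^q\int_{\mathbb R}|\Phi(\tau)|\max(1,|\tau|)^q\,d\tau+Ch^2\lesssim(M_\varepsilon+1)\max(h,\varepsilon)^{2q}.$$
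As $u$ is bounded, we get $M_\varepsilon^2\lesssim M_\varepsilon+1$ uniformly in $\varepsilon$. ∎

The next lemma is the only place where the convexity of $K$ enters.

**Lemma 3.5.** *If $u$ does not vanish identically near the origin, then $\limsup_{x\to0}u(x)/|x|^s>0$. When $s=1$, this upper limit is infinite.*

*Proof.* Fix $0<p<s$, and take $L>1$ so large that
$$c_*:=\min\Big(\int_0^L\Phi(\tau)\tau^p\,d\tau,\ \int_1^L\Phi(\tau)\tau^p\,d\tau\Big)>0.$$
The sign pattern of $\Phi$ gives $\int_{\tau_1}^L\Phi(\tau)\tau^p\,d\tau\ge c_*$ for all $\tau_1\in[0,1]$. Write $\bar u(y):=u(y)+u(-y)$. By convexity, $\delta_x^2K(y)\ge0$ for $y>x>0$, and so
$$N(u(x))+N(u(-x))\ge\int_0^{Lx}\delta_x^2K(y)\bar u(y)\,dy\qquad(0<x<\nu).$$

Multiply by $x^{-1-s-p}$ and integrate over $0<x<r$, with $r$ small. Lemma 3.4 with $q>p$ justifies Fubini's theorem. The region $y>r$ contributes a nonnegative amount. For $y\le r$ we use $|\delta_x^2R|\lesssim x$ to find
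$$\int_{y/L}^r\frac{\delta_x^2K(y)}{x^{1+s+p}}\,dx\ge y^{-1-p}\Big(\int_{y/r}^L\Phi(\tau)\tau^p\,d\tau-CL^{1+p}r^{2-s}\Big).$$
With $I:=\int_0^r\bar u(y)y^{-1-p}\,dy\in(0,\infty)$, we conclude that
$$2I\sup_{0<|x|<r}\frac{u(x)}{|x|^s}\ge(c_*-CL^{1+p}r^{2-s})I.$$
The upper limit is therefore at least $c_*/2$. If $s=1$, then $\Phi(\tau)\sim\tau^{-2}$, so $c_*$ can be made arbitrarily large by taking $p$ close to $1$ and $L$ large. ∎

Finally, we show that asymptotics of $u$ may be differentiated. Let $u_r(x):=r^{-s}u(rx)$. Set $\Lambda_r:=1$ if $s<1$, and $\Lambda_r:=\log(1/r)$ if $s=1$.

**Lemma 3.6.** *Suppose that $u\lesssim U$ near the origin, and that $u_r(x)-m_rx\to U(x)$ locally uniformly on $\mathbb R^+$ as $r\to0$. Here $m_r=0$ if $s<1$, and $m_r/\Lambda_r\to1/2$ if $s=1$. Then the convergence holds in $C^1([\frac12,2])$. Under Assumption 4 it holds in $C^j([\frac12,2])$ for every $j$.*

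*Proof.* Put $z_r(x):=r^{-s}\sqrt{N(u(rx))}$ and $W_r:=(z_r^2-m_r^2x^2)/\Lambda_r$. Then $u_r=r^{-s}\psi(r^sz_r)$, where $\psi$ is the inverse of $\sqrt N$ and $\psi'(t)=1+O(t)$. In particular $u_r-z_r\to0$ locally uniformly, and $W_r$ is locally uniformly bounded. We also have
$$z_r-m_rx=\frac{W_r}{\sqrt{(m_rx/\Lambda_r)^2+W_r/\Lambda_r}+m_rx/\Lambda_r},$$
where the radicand is bounded away from zero on compact sets. A bound for $W_r$ in $C^\theta$ thus gives one for $z_r-m_rx$. It also gives $u_r-z_r\to0$ in $C^{\min(\theta,1)}$, and in $C^\theta$ under Assumption 4. By the Arzelà–Ascoli theorem, it suffices to bound $W_r$ in $C^\theta([\frac12,2])$ for some $\theta>1$, respectively for all $\theta$.

Choose $\chi\in C_c^\infty((\frac18,8))$ equal to one on $[\frac14,4]$. By (2.2), we have $W_r=S*(\chi u_r/\Lambda_r)+F_r$ on $J:=[\frac13,3]$, where
$$\Lambda_rF_r''(x)=\int_{\mathbb R}S''(x-y)(1-\chi(y))u_r(y)\,dy-2m_r^2+r^{2-2s}(R''*u)(rx).$$
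Since $u_r(y)\lesssim\Lambda_r(1+|y|^s)$, every derivative of positive order of the integral is $O(\Lambda_r)$ on $J$. The last term is bounded. Thus $F_r''$ is a constant plus a uniformly bounded function. As $F_r$ is uniformly bounded, so is the constant, and $F_r$ is bounded in $C^{1,1}(J)$.

Suppose that $u_r/\Lambda_r$ is bounded in $C^\theta([\frac18,8])$, as it is for $\theta=0$. Under Assumption 4, $F_r$ is then bounded in $C^{\theta+2}(J)$. To see this, split $u$ in the last term using $\chi(\cdot/r)$. The inner part is the convolution of $r^s\chi u_r$ with a kernel of norm $\|R''\|_1$. The $j$-th derivative of the outer part is controlled by $\int_0^\infty y^j|R^{(j+2)}|\,dy$.

Now (3.4) bounds $W_r$ in $C^{\theta+\sigma}([\frac12,2])$, provided that $\theta<1$ or Assumption 4 holds. The same bound follows for $u_r/\Lambda_r$, provided that $\theta+\sigma<1$ or Assumption 4 holds. As it is valid for all small $r$, it extends to $[\frac18,8]$ by rescaling. Induction completes the proof. ∎

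## 4. Logarithmic kernel

In this section $s=1$, and $u$ does not vanish identically near the origin.

**Proposition 4.1.** *The expansion (3.2) holds.*

*Proof.* Define $\kappa$ and $A$ by
$$-\log\Big|1-\frac1\tau\Big|=\frac1\tau+\frac{\mathbf 1_{|\tau|>1}}{2\tau^2}+\kappa(\tau),\qquad A:=\frac12\int_{|y|>|x|}\frac{u_0(y)}{y^2}\,dy.$$
The function $\kappa$ is $O(|\tau|^{-1})$ at zero and $O(|\tau|^{-3})$ at infinity, and it has a logarithmic singularity at $\tau=1$. Substituting $\eta=\tau^2$, we find
$$\int_{\mathbb R}\kappa(\tau)|\tau|\,d\tau=\frac12\int_0^\infty\Big(-\log\Big|1-\frac1\eta\Big|-\frac{\mathbf 1_{\eta>1}}\eta\Big)d\eta=\frac12.\tag{4.1}$$

By Lemma 3.4, $u\lesssim|x|^{3/4}$. Subtracting from (3.5) its value at the origin gives
$$N(u(x))=\ell x+x^2A+|x|\int_{\mathbb R}\kappa(\tau)u_0(\tau x)\,d\tau+O(x^2),$$
where $\ell=F'(0)+\int u_0(y)y^{-1}dy$. All terms other than $\ell x$ are $O(|x|^{3/2})$, so $\ell=0$. Also $n(u)u^2=O(x^2)$. With $g(x):=u_0(x)/|x|$, we arrive at
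$$g(x)^2=A+\int_{\mathbb R}\kappa(\tau)|\tau|\,g(\tau x)\,d\tau+O(1).\tag{4.2}$$

Write $g_\pm(t):=g(\pm e^{-t})$, and regard $A$ as a function of $t$. These functions vanish for $t<0$, and $A'=\frac12(g_++g_-)$. Since $g_\pm\lesssim e^{t/4}$, the quantity
$$M(t):=\sup_{\eta\in\mathbb R,\ \pm}e^{-|\eta|/2}g_\pm(t+\eta)$$
is finite. From (4.2) and the decay of $\kappa$, we get
$$|g_\pm^2-A|\lesssim1+M\tag{4.3}$$
for large $t$, and hence on all of $\mathbb R$. Moreover,
$$M(t+\eta)\le e^{|\eta|/2}M(t),\qquad A(t+\eta)\le A(t)+2e^{|\eta|/2}M(t).$$
Apply (4.3) at $t+\eta$, multiply by $e^{-|\eta|}$ and take the supremum. This gives $M^2\le A+C(1+M)$. With $\rho:=\sqrt A$ we thus have $M\le\rho+C$, and (4.3) yields
$$g_\pm=\rho+O(1)\quad\text{on }\mathbb R.$$

By Lemma 3.5, $g$ is unbounded, so the nondecreasing function $\rho$ tends to infinity. For large $t$,
$$\rho'=\frac{g_++g_-}{4\rho}=\frac12+O(1/\rho),$$
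whence $\rho=t/2+O(\log t)$. It also follows that $|g_\pm(t+\eta)-\rho(t)|\lesssim1+|\eta|$ for all $t$ and $\eta$. Inserting this in (4.2) and using (4.1), we obtain $g_\pm^2=\rho^2+\rho/2+O(1)$. Therefore $g_\pm=\rho+\frac14+O(1/t)$, and
$$\rho'=\frac12+\frac1{8\rho}+O(t^{-2})=\frac12+\frac1{4t}+O(t^{-2}\log t).$$
Integration gives $g_\pm=\frac12t+\frac14\log t+b_*+O(t^{-1}\log t)$. ∎

### 4.1. The limits for the derivatives

**Proposition 4.2.** *The Main Theorem holds for $s=1$.*

*Proof.* The case $j=0$ is contained in (3.2). That expansion also shows that Lemma 3.6 applies, with $m_r=\frac12\Lambda_r+\frac14\log\Lambda_r+b_*$. Evaluating at $x=1$, we find $u'(r)=m_r-\frac12+o(1)$. Under Assumption 4 we also find $r^{j-1}u^{(j)}(r)\to U^{(j)}(1)$ for $j\ge2$. This is (3.1) from the right. For the limit from the left, consider $u(-x)$. ∎

### 4.2. The bidirectional Whitham equation

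As in [5, 6], steady waves of (1.2) with speed $c>0$ satisfy
$$K_B*v=v(c-v)(c-v/2),\qquad\varphi=cv-v^2/2.\tag{4.4}$$
Put $\gamma:=(1-1/\sqrt3)c$. The function $u:=\frac{\sqrt3\pi c}2(\gamma-v)$ solves (2.1) with
$$n(t)=\frac{2t}{3\pi c^2},\qquad K(x)=\pi K_B(x)=\log\coth\frac{\pi|x|}4.$$
Assumptions 1, 2 and 4 hold. If $u$ is bounded and nonnegative, then it is continuous, since $N(u)$ is continuous and $N$ is increasing. Finally, $\varphi=c^2/3-\frac2{3\pi}u+O(u^2)$.

**Corollary 4.3.** *Let $v\le\gamma$ be a nonconstant bounded solution of (4.4). The points where $v=\gamma$ are isolated. If the origin is one of them, then for some constant $b$,*
$$\varphi(x)=\frac{c^2}3-\frac{|x|}{3\pi}\Big(\log\frac1{|x|}+\frac12\log\log\frac1{|x|}+b+o(1)\Big).$$

With $R=0$ and $n=0$, the expansion (3.2) applies also to the Burgers–Hilbert waves of [4].

## 5. Homogeneous kernel

Now let $0<s<1$. Define $c_k>0$ by $(1-\tau)^{s-1}=\sum_{k\ge0}c_k\tau^k$, so that $c_k=O(k^{-s})$. For $j=0,1$, set
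$$\lambda_j(p):=2\sum_{k\equiv j\ (\mathrm{mod}\ 2)}c_k\Big(\frac1{k+1+p}+\frac1{k-s-p}\Big).$$
Termwise integration shows that $\lambda_0(p)=\int_0^\infty\Phi(\tau)\tau^p\,d\tau$ for $0<p<2-s$.

**Lemma 5.1.** *We have*
$$\lambda_j(p)=B(1+p,s)\Big(1+\frac{\sin\pi p-(-1)^j\sin\pi s}{\sin\pi(p+s)}\Big).\tag{5.1}$$
*In particular $\lambda_0(s)=\beta$, while $\lambda_1(s)=\beta(1+1/\cos\pi s)\notin[0,2\beta]$ if $s\ne\frac12$.*

*The equation $\lambda_0(p)=2\beta$ has exactly one root $p_*$ with $s\le\operatorname{Re}p<2-s$. It lies in $(1,2-s)$, and $\lambda_0'(p_*)>0$. For some $\varepsilon>0$, the equation $\lambda_1(p)=2\beta$ has no root with $s\le\operatorname{Re}p\le p_*+\varepsilon$.*

*Proof.* For $-1<p<-s$, termwise integration of the binomial series gives
$$\lambda_j(p)=B(1+p,s)+B(-s-p,s)+(-1)^jB(1+p,-s-p).$$
The reflection formula and analytic continuation yield (5.1).

With $\mu_k:=k+\frac{1-s}2$, we may also write
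$$\lambda_j(p)=\sum_{k\equiv j}\frac{4c_k\mu_k}{\mu_k^2-(p+\frac{1+s}2)^2}.$$
In $\operatorname{Re}p\ge s$, therefore, $\lambda_j$ is real only on the real axis, where it has positive derivative between its poles. The claims for $\lambda_0$ follow, because $\lambda_0(1)=2B(2,s)<2\beta$ and the first pole beyond $s$ is $2-s$.

If $s<\frac12$, then $\lambda_1\ge\lambda_1(s)>2\beta$ on $[s,1-s)$. The point $1-s$ is a pole of $\lambda_1$. On $(1-s,p_*]$ we have $\lambda_1<\lambda_0\le2\beta$ by (5.1). ∎

We next rewrite (3.5) in logarithmic variables. Fix $t_0$ with $e^{-t_0}<\nu$, and define
$$g_\pm(t):=e^{st}u_0(\pm e^{-t}),\qquad g_k:=g_++(-1)^kg_-.$$
These functions vanish for large negative $t$, and are bounded by Lemma 3.4. With $\alpha_k:=k+1+s$ and $\gamma_k:=k-2s$, let $a_k:=b_k+d_k$, where
$$b_k(t):=\int_t^\infty e^{-\alpha_k(\tau-t)}g_k(\tau)\,d\tau,\qquad d_k(t):=\int_{-\infty}^te^{-\gamma_k(t-\tau)}g_k(\tau)\,d\tau+\epsilon_ke^{-\gamma_kt}.$$
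Here $\epsilon_0:=F(0)$, $\epsilon_1:=F'(0)/c_1$, and $\epsilon_k:=0$ for $k\ge2$. Differentiation gives $a_k'=\alpha_kb_k-\gamma_kd_k$ and
$$a_k''-(1+3s)a_k'-\alpha_k\gamma_ka_k=-(\alpha_k+\gamma_k)g_k.\tag{5.2}$$

For $|x|\ne|y|$, we have the expansion
$$|x-y|^{s-1}=\sum_kc_k\operatorname{sgn}(xy)^k\min(|x|,|y|)^k\max(|x|,|y|)^{s-1-k},$$
whose partial sums are dominated by $\big||x|-|y|\big|^{s-1}$. Integrating it against $u_0(y)$, we obtain
$$v_\pm(t):=\sum_{k\ge0}(\pm1)^kc_ka_k(t)=e^{2st}\big(V(x)+F(0)+F'(0)x\big),\qquad x=\pm e^{-t}.\tag{5.3}$$
Set $\mu:=2-2s$ if $n=0$, and $\mu:=\min(s,2-2s)$ otherwise.

**Lemma 5.2.** *On $[t_0,\infty)$ we have*
$$g_\pm^2=v_\pm+O(e^{-\mu t}),\tag{5.4}$$
*and $|b_k|+|d_k|\lesssim1/(k+1)$ uniformly in $k$. The functions $g_\pm$ are uniformly continuous there.*

*Proof.* Equation (5.4) follows from (3.5) and (5.3), since $F\in C^{1,1}$ and $n(u)=O(e^{-st})$. The bounds are immediate for all $b_k$, and for $d_k$ with $k\ge2$. The part of (5.3) with $k\ge2$ is therefore bounded. By (5.4), so are $a_0\pm c_1a_1$, and hence $d_0$ and $d_1$.

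Consequently $v_\pm$ is a uniformly convergent series of Lipschitz functions, and is uniformly continuous. As $g_\pm$ is continuous and nonnegative, (5.4) transfers this property to $g_\pm$. ∎

By Lemma 5.2, the series
$$E:=\sum_{k\ge0}\frac{c_k\big(\alpha_k\gamma_ka_k^2-(a_k')^2\big)}{2(\alpha_k+\gamma_k)},\qquad D:=(1+3s)\sum_{k\ge0}\frac{c_k(a_k')^2}{\alpha_k+\gamma_k}$$
define bounded continuous functions on $[t_0,\infty)$. Since $\alpha_k+\gamma_k=2k+1-s$, every term of $D$ is nonnegative.

To define the energy flux, let $\phi$ be bounded with compact support, and put
$$Q[\phi](x):=(1-s)\int_0^\infty l^{s-2}\int_x^{x+l}\phi(y-l)\phi(y)\,dy\,dl.$$
This function is continuous. If $\phi_\varepsilon$ are mollifications of $\phi$, then $Q[\phi_\varepsilon]\to Q[\phi]$ pointwise and boundedly. For smooth $\phi$,
$$Q[\phi]'(x)=(1-s)\phi(x)\int_0^\infty l^{s-2}\big(\phi(x+l)-\phi(x-l)\big)\,dl=\phi(x)\,(S*\phi)'(x).\tag{5.5}$$
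With $P(t):=\int_0^t\tau N'(\tau)\,d\tau$, the *flux* is the continuous function
$$T(x):=P(u(x))-Q[u_0](x)-\int_0^xuF'\,dy\qquad(|x|<\nu).$$
Let $Z$ denote the zero set of $u$ in $(-\nu,\nu)$.

**Lemma 5.3.** *The flux $T$ is locally constant on $(-\nu,\nu)\setminus\partial Z$.*

*Proof.* Apply (5.5) to mollifications of $u_0$. In the interior of $Z$ we get $Q[u_0]'=0$, and the claim is clear. On $\Omega$ we get $Q[u_0]'=uV'$ by Lemma 3.3. Hence $T'=u\,(N(u)-V-F)'=0$ there. ∎

The following monotonicity formula needs no regularity of $u$ beyond continuity.

**Lemma 5.4.** *Let $Y(t):=e^{3st}\big(T(e^{-t})+T(-e^{-t})-2T(0)\big)$. There is a bounded, locally Lipschitz function $X$ on $[t_0,\infty)$ such that*
$$X'=D-3sY+O(e^{-\mu t}).\tag{5.6}$$

*Proof.* Define
$$J(t):=\sum_\pm\Big(Q[u_0](\pm e^{-t})+F'(0)\int_0^{\pm e^{-t}}u_0\,dy\Big).$$
We claim that, in the sense of distributions,
$$e^{3st}J'=E'+D-2s\sum_\pm g_\pm v_\pm.\tag{5.7}$$

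First replace $u_0$ by a mollification in the definitions of $J$, $V$, $g_\pm$ and $a_k$, keeping the numbers $F(0)$ and $F'(0)$ fixed. The identities (5.2) and (5.3) remain valid, since they do not use the equation. By (5.5) and (5.3),
$$e^{3st}J'=e^{2st}\sum_\pm g_\pm\,(e^{-2st}v_\pm)'=\sum_\pm g_\pm v_\pm'-2s\sum_\pm g_\pm v_\pm.$$
For $k\ge2$, the derivative $a_k'$ is obtained from $g_k'$ in the same way as $a_k$ is from $g_k$. It is therefore $O(1/k)$ locally uniformly, and (5.3) may be differentiated termwise. Multiplying (5.2) by $c_ka_k'/(\alpha_k+\gamma_k)$ and summing, we get
$$\sum_\pm g_\pm v_\pm'=\sum_kc_kg_ka_k'=E'+D.$$
This is (5.7) for the mollification.

As the mollification is removed, $b_k$ and $d_k$ converge pointwise. On compact intervals they are $O(1/(k+1))$, uniformly in the mollification. Thus $J$, $E$, $D$, $g_\pm$ and $v_\pm$ converge boundedly almost everywhere on compact intervals, and (5.7) follows for $u_0$.

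Now let $G(t):=e^{3st}\sum_\pm P(u(\pm e^{-t}))$. Then $G=\frac23\sum_\pm g_\pm^3+O(e^{-\mu t})$, so (5.4) gives
$$2s\sum_\pm g_\pm v_\pm=3sG+O(e^{-\mu t}).$$
By the definition of $T$,
$$J=e^{-3st}(G-Y)-2T(0)-\sum_\pm\int_0^{\pm e^{-t}}u\,(F'-F'(0))\,dy.$$
The derivative of the last sum is $O(e^{-(2+s)t})$. Inserting these relations in (5.7), we obtain (5.6) with $X:=G-E-Y$.

It remains to show that $X$ is bounded. The function $X'-3sX=D-3s(G-E)+O(e^{-\mu t})$ is bounded. Moreover $e^{-3st}X\to0$, because $T$ is continuous. Hence
$$X(t)=-\int_t^\infty e^{-3s(\tau-t)}(X'-3sX)(\tau)\,d\tau$$
is bounded. ∎

**Lemma 5.5.** *Let $x_0\in\partial Z\cap(-\nu,\nu)$, and suppose that $\delta_r^2T(x_0)\le0$ for all small $r>0$. Then $u(x_0+x)/|x|^s\to\beta$ as $x\to0$.*

*Proof.* Assumption 3 holds at $x_0$. Apart from (3.5), we have only used that $u_0$ is bounded, has compact support, and agrees with $u$ near the point considered. We may therefore translate and take $x_0=0$.

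Then $Y\le0$ for large $t$, so (5.6) shows that $D$ is integrable on $[t_0,\infty)$. Each $a_k'$ is thus square integrable. It is also Lipschitz by (5.2), and so $a_k'\to0$.

Let $t_i\to\infty$. By Lemma 5.2, we may pass to a subsequence along which $g_\pm(t_i+\cdot)$ converges locally uniformly to some $\xi_\pm\ge0$, and each $a_k(t_i+\cdot)$ to a constant $\bar a_k$. In the limit, (5.2) becomes
$$\alpha_k\gamma_k\bar a_k=(\alpha_k+\gamma_k)\big(\xi_++(-1)^k\xi_-\big).\tag{5.8}$$
The cases $k=0,1$ show that $\xi_\pm$ are constants. Adding the two equations in (5.4) and passing to the limit, we find
$$\xi_+^2+\xi_-^2=\lambda_0(s)(\xi_++\xi_-)=\beta(\xi_++\xi_-).\tag{5.9}$$
In particular $0\le\xi_++\xi_-\le2\beta$.

If $s=\frac12$, then $\gamma_1=0$, and (5.8) gives $\xi_+=\xi_-$. If $s\ne\frac12$, subtracting the two equations in (5.4) gives
$$\xi_+^2-\xi_-^2=\lambda_1(s)(\xi_+-\xi_-).$$
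Since $\lambda_1(s)\notin[0,2\beta]$, we again get $\xi_+=\xi_-$. By (5.9), the common value is $0$ or $\beta$.

The limit points of the bounded continuous curve $(g_+,g_-)$ form a connected set. The curve therefore converges to $(0,0)$ or to $(\beta,\beta)$. As $u$ does not vanish identically near a point of $\partial Z$, Lemma 3.5 excludes the first alternative. ∎

We can now remove the hypothesis on the flux.

**Lemma 5.6.** *The flux $T$ is constant on $(-\nu,\nu)$.*

*Proof.* We first observe that $T$ is constant near any point $x_0$ at which $\delta_r^2T(x_0)\le0$ for all small $r$. If $x_0\notin\partial Z$, this is Lemma 5.3. Otherwise $x_0$ is an isolated zero by Lemma 5.5. Then $T$ is constant on each side of $x_0$ by Lemma 5.3, and it is continuous at $x_0$.

Suppose that $T$ is not convex. Then there are an interval $[x_1,x_2]$ and an affine function $\ell$, equal to $T$ at the endpoints, such that $T-\ell$ has a positive maximum on the interval. Let $x_0$ be the largest point at which it is attained. We have $\delta_r^2T(x_0)\le0$ for small $r$, so $T$ is constant near $x_0$. Thus $T-\ell$ is affine near its maximum point $x_0$, and hence constant there. This contradicts the choice of $x_0$.

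So $T$ is convex. By Lemma 5.3, its nondecreasing right derivative vanishes on the dense set $(-\nu,\nu)\setminus\partial Z$. It therefore vanishes everywhere. ∎

For the rest of this section, $u$ does not vanish identically near the origin. That is, $0\in\partial Z$. Lemmas 5.5 and 5.6 then give the central result.

**Proposition 5.7.** *For every $0<s<1$, we have $\lim_{x\to0}u(x)/|x|^s=\beta$.*

### 5.1. The limits for the derivatives

**Proposition 5.8.** *The Main Theorem holds for $0<s<1$.*

*Proof.* By Proposition 5.7, Lemma 3.6 applies with $m_r=0$. Evaluating at $x=1$ gives $r^{j-s}u^{(j)}(r)\to U^{(j)}(1)$. For the limit from the left, consider $u(-x)$. ∎

For even solutions satisfying the hypotheses of [13], the limits for the derivatives also follow from Proposition 5.7 and the induction in that paper.

### 5.2. The next term

For $\theta>0$, let $\mathcal A_\theta$ be the convolution algebra of measures $c\delta+k(t)\,dt$ with $\int|k(t)|\max(1,e^{\theta t})\,dt<\infty$. The *symbol* of such a measure is $c+\int k(t)e^{zt}\,dt$. We use the Wiener–Gelfand theorem [10, 11]: the measure is invertible in $\mathcal A_\theta$ if $c\ne0$ and its symbol has no zero in the strip $0\le\operatorname{Re}z\le\theta$.

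Put $e_\gamma(t):=e^{-\gamma t}\mathbf 1_{t>0}$ and $\Pi_\gamma:=\delta-(3-\gamma)e_3$. The symbol of $\Pi_\gamma$ is $(\gamma-z)/(3-z)$. For bounded Lipschitz $f$, we have $\Pi_\gamma*f=e_3*(f'+\gamma f)$.

**Proposition 5.9.** *Part (b) of Theorem 3.1 holds.*

*Proof.* Let $h_\pm:=g_\pm-\beta$, which tend to zero as $t\to\infty$. Write $h_j:=h_++(-1)^jh_-$ and $z_*:=p_*-s$. We call a function on $\mathbb R$ a *remainder* if it is $O\big(h_+^2+h_-^2+\min(1,e^{-\mu t})\big)$.

Since $d_0$ is bounded as $t\to\infty$, it equals $-\int_t^\infty e^{-2s(\tau-t)}g_0(\tau)\,d\tau$. Thus every $b_k$, and every $d_k$ with $k\ne1$, is the convolution of $g_k$ with an integrable one-sided exponential. Let $\tilde d$ be $d_1$ times a smooth cutoff that vanishes for $t\le t_0$ and equals one for large $t$. The sum and the difference of the equations in (5.4) give
$$L_0*h_0=q_0,\qquad L_1*h_1-2c_1\tilde d=q_1,\qquad\tilde d'+\gamma_1\tilde d=h_1+q_2$$
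on $\mathbb R$, with remainders $q_0,q_1,q_2$. Here $L_0,L_1\in\mathcal A_\theta$ for every $\theta<2-2s$. Both have atom $2\beta\delta$, and their symbols are
$$2\beta-\lambda_0(s+z)\qquad\text{and}\qquad2\beta-\lambda_1(s+z)+\frac{2c_1}{\gamma_1-z}.$$

Applying $\Pi_{\gamma_1}$ to the second equation eliminates $\tilde d$:
$$\tilde L_1*h_1=\Pi_{\gamma_1}*q_1+2c_1e_3*q_2,\qquad\tilde L_1:=\Pi_{\gamma_1}*L_1-2c_1e_3.$$
The symbol of $\tilde L_1$ is $\frac{\gamma_1-z}{3-z}\big(2\beta-\lambda_1(s+z)\big)$, which takes a nonzero value at $z=\gamma_1$. By Lemma 5.1, $L_0$ is invertible in $\mathcal A_\theta$ for $\theta<z_*$, and $\tilde L_1$ is invertible for all $\theta$ up to some number larger than $z_*$.

Fix $0<\theta<\min(z_*,\mu)$. For $M>1$, let $\omega(t):=\min(M,\max(1,e^{\theta t}))$. Then $\omega(t)\le\omega(\tau)\max(1,e^{\theta(t-\tau)})$. Inverting $L_0$ and $\tilde L_1$, we obtain
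$$\sum_\pm\|\omega h_\pm\|_\infty\le C\sum_\pm\|\omega h_\pm^2\|_\infty+C\le\frac12\sum_\pm\|\omega h_\pm\|_\infty+C',$$
with constants independent of $M$. The last step uses that $h_\pm\to0$. Letting $M\to\infty$ gives $h_\pm=O(e^{-\theta t})$. As $z_*<2-2s$, this proves the first assertion.

If $n=0$ or $p_*<2s$, then $z_*<\mu$. By what we just proved, all remainders are $O(\min(1,e^{-\theta t}))$ for some $\theta$ slightly larger than $z_*$. Hence $h_1=O(e^{-\theta t})$.

To treat $h_0$, set $\tilde L_0:=L_0+(3-z_*)\,e_{z_*}*L_0$, so that $L_0=\Pi_{z_*}*\tilde L_0$. Because the symbol of $L_0$ vanishes at $z_*$,
$$(e_{z_*}*L_0)(t)=\int_{(-\infty,t]}e^{-z_*(t-\tau)}\,dL_0(\tau)=-\int_{(t,\infty)}e^{-z_*(t-\tau)}\,dL_0(\tau).$$
Using the first formula for $t<0$ and the second for $t>0$, we see that $\tilde L_0\in\mathcal A_\theta$. The zero at $z_*$ is simple, so $\tilde L_0$ is invertible in $\mathcal A_\theta$. The function $y:=e_3*h_0$ therefore satisfies
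$$y'+z_*y=h_0-(3-z_*)y=\Pi_{z_*}*h_0=\tilde L_0^{-1}*q_0=O(e^{-\theta t}).$$
Thus $y$, and with it $h_0$, is a multiple of $e^{-z_*t}$ up to an error $O(e^{-\theta t})$. This proves (3.3). ∎

**Proposition 5.10.** *Suppose that $n=0$, that (2.2) holds for all $x$ and $h$, and that*
$$\varrho(x):=\int_{\mathbb R}\delta_x^2R(y)u(y)\,dy\le0\qquad\text{for all }x>0.\tag{5.10}$$
*Then $a_*<0$ in (3.3).*

*Proof.* Let $w:=u-U$ and $\bar w(x):=w(x)+w(-x)$. Since $u$ is bounded, $w\not\equiv0$. From (2.2) at the origin and $\lambda_0(s)=\beta$, we obtain
$$\int_0^\infty\delta_x^2S(y)\bar w(y)\,dy-2\beta x^s\bar w(x)=w(x)^2+w(-x)^2-\varrho(x)\qquad(x>0).$$
For $s<p<p_*$, the function $\bar w(x)x^{-1-p}$ is integrable on $\mathbb R^+$. Multiplying by $x^{-1-s-p}$ and integrating gives
$$(\lambda_0(p)-2\beta)\int_0^\infty\frac{\bar w(x)}{x^{1+p}}\,dx=\int_0^\infty\frac{w(x)^2+w(-x)^2-\varrho(x)}{x^{1+s+p}}\,dx.$$
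As $p\nearrow p_*$, the left-hand side tends to $-2a_*\lambda_0'(p_*)$ by (3.3). The right-hand side has a positive lower limit by Fatou's lemma. ∎

### 5.3. The Whitham equation

Steady waves of (1.1) satisfy
$$K_W*\varphi=\varphi(c-\varphi)+\text{const}.\tag{5.11}$$
The function $u:=\sqrt{2\pi}(c/2-\varphi)$ solves (2.1) with $n=0$ and $K=\sqrt{2\pi}K_W$. By [8], this kernel is completely monotone on $\mathbb R^+$, decays exponentially together with its derivatives, and differs from $|x|^{-1/2}$ by a real-analytic function. Assumptions 2 and 4 therefore hold with $s=1/2$, for which $\beta=\pi/2$. The value $p_*=1.111\ldots$ is $\frac12+p_0$ in the notation of [9].

**Corollary 5.11.** *Let $\varphi\le c/2$ be a nonconstant bounded solution of (5.11). The points where $\varphi=c/2$ are isolated. If the origin is one of them, then $\varphi$ is strictly convex on each side of it nearby, and*
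$$\varphi(x)=\frac c2-\sqrt{\frac\pi8}\,|x|^{1/2}+a|x|^{p_*}+O(|x|^{p_*+\varepsilon})$$
*for some $a\in\mathbb R$ and $\varepsilon>0$. In particular, (1.3) holds.*

*Suppose in addition that $\varphi$ is even, and is either nonincreasing on $\mathbb R^+$, or periodic and nonincreasing on the first half-period. Then $a>0$.*

*Proof.* Since $u^2$ is continuous and $u\ge0$, Assumption 3 holds. The first part follows from the Main Theorem and Theorem 3.1.

For the second part we verify (5.10). We have $\hat R(\xi)=-\sqrt{2\pi}\,m(\xi^2)$, where
$$m(\eta):=\eta^{-1/4}\big(1-\sqrt{1-\zeta(\eta)}\big),\qquad\zeta(\eta):=1-\tanh\sqrt\eta=\frac{e^{-\sqrt\eta}}{\cosh\sqrt\eta}.$$
The product formula for $\cosh$ shows that $\zeta$ is completely monotone. So is $m$, because $1-\sqrt{1-\zeta}$ is a power series in $\zeta$ with positive coefficients. By Bernstein's theorem, $m(\eta)=\int e^{-\eta\tau}\,d\mathfrak m(\tau)$ for a positive measure $\mathfrak m$, and $\int\tau^{-1}d\mathfrak m=\int_0^\infty m<\infty$.

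With $H_\tau$ denoting the heat kernel, we thus have $R=-\sqrt{2\pi}\int H_\tau\,d\mathfrak m(\tau)$. Since $\|\delta_x^2H_\tau\|_1\lesssim x^2/\tau$, Fubini's theorem gives
$$\varrho(x)=-\sqrt{2\pi}\int\delta_x^2(H_\tau*u)(0)\,d\mathfrak m(\tau).$$
The heat flow preserves the evenness, periodicity and monotonicity of $u$. Hence $H_\tau*u$ is smallest at the origin, and $\varrho\le0$. ∎

The last part of the corollary applies to the waves constructed in [7, 8, 18].

**Remark 5.12.** For $0<s<1$, the symbols $|\xi|^{-s}$ and $(1+\xi^2)^{-s/2}$ have kernels $C_sK$, where $C_s:=(2\Gamma(s)\cos(\pi s/2))^{-1}$ and $K$ satisfies Assumptions 2 and 4. The function $u=(c/2-\varphi)/C_s$ then solves (2.2) with $n=0$. Every nonconstant bounded highest wave of these fractional KdV equations therefore satisfies
$$\varphi(x)=\frac c2-\frac{C_s}2B(s,s)|x|^s+a|x|^{p_*}+O(|x|^{p_*+\varepsilon})$$
at each crest. For the homogeneous symbol we have $R=0$, so $a>0$ by Proposition 5.10. As such waves exist [3, 12], the exponent $p_*$ is optimal for every $s\in(0,1)$.

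## References

1. C. J. Amick and L. E. Fraenkel, *On the behavior near the crest of waves of extreme form*, Trans. Amer. Math. Soc. 299 (1987), 273–298.
2. C. J. Amick, L. E. Fraenkel and J. F. Toland, *On the Stokes conjecture for the wave of extreme form*, Acta Math. 148 (1982), 193–214.
3. J. Dahne, *Highest cusped waves for the fractional KdV equations*, arXiv:2308.16579.
4. J. Dahne and J. Gómez-Serrano, *Highest cusped waves for the Burgers–Hilbert equation*, Arch. Ration. Mech. Anal. 247 (2023), 74.
5. M. Ehrnström, M. A. Johnson and K. M. Claassen, *Existence of a highest wave in a fully dispersive two-way shallow water model*, Arch. Ration. Mech. Anal. 231 (2019), 1635–1673.
6. M. Ehrnström, O. I. H. Mæhlen and K. Varholm, *On the precise cusped behaviour of extreme solutions to Whitham-type equations*, Ann. Inst. H. Poincaré Anal. Non Linéaire 42 (2025), 125–162.
7. M. Ehrnström, K. Nik and C. Walker, *A direct construction of a full family of Whitham solitary waves*, Proc. Amer. Math. Soc. 151 (2023), 1247–1261.
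8. M. Ehrnström and E. Wahlén, *On Whitham's conjecture of a highest cusped wave for a nonlocal dispersive equation*, Ann. Inst. H. Poincaré Anal. Non Linéaire 36 (2019), 1603–1637.
9. A. Enciso, J. Gómez-Serrano and B. Vergara, *Convexity of Whitham's highest cusped wave*, arXiv:1810.10935.
10. I. Gelfand, D. Raikov and G. Shilov, *Commutative Normed Rings*, Chelsea, 1964.
11. G. Gripenberg, S.-O. Londen and O. Staffans, *Volterra Integral and Functional Equations*, Cambridge University Press, 1990.
12. F. Hildrum and J. Xue, *Periodic Hölder waves in a class of negative-order dispersive equations*, J. Differential Equations 343 (2023), 752–789.
13. R. Ø. Lien, *Higher-order estimates of highest waves of the Whitham equation*, arXiv:2609.24447.
14. J. B. McLeod, *The asymptotic behavior near the crest of waves of extreme form*, Trans. Amer. Math. Soc. 299 (1987), 299–302.
15. M. C. Ørke, *Highest waves for fractional Korteweg–De Vries and Degasperis–Procesi equations*, arXiv:2201.13159.
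16. P. I. Plotnikov, *A proof of the Stokes conjecture in the theory of surface waves*, Stud. Appl. Math. 108 (2002), 217–244.
17. E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.
18. T. Truong, E. Wahlén and M. H. Wheeler, *Global bifurcation of solitary waves for the Whitham equation*, Math. Ann. 383 (2022), 1521–1565.
19. E. Varvaruca and G. S. Weiss, *A geometric approach to generalized Stokes conjectures*, Acta Math. 206 (2011), 363–403.
20. G. B. Whitham, *Variational methods and applications to water waves*, Proc. Roy. Soc. London Ser. A 299 (1967), 6–25.
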